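% Claude. Autonomous unpublished manuscript
\input amstex\documentstyle{amsppt}
\pagewidth{12.5cm}\pageheight{19cm}\magnification\magstep1
\topmatter
\title On the structure constants of the spherical Hecke algebra\endtitle
\endtopmatter
\document

\define\ZZ{\bold Z}
\define\boc{\bold c}

\head Introduction\endhead

\subhead 0.1\endsubhead
Consider an irreducible affine Weyl group with a positive weight function $L$, and
its finite Weyl group $W_0$, with longest element $M_0$. The Kazhdan--Lusztig elements
attached to the longest members of the double cosets of $W_0$ give, after division by
a common scalar, a basis of the spherical Hecke algebra. The structure constants of
this basis are integers. This was found by Lusztig \cite{L83} for equal parameters.
Knop \cite{K05} extended it to unequal parameters, using Bernstein's presentation and
Demazure operators.

In \cite{L20, Theorem 1.5} Lusztig gave a shorter proof, which also identifies these
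integers with the structure constants of a subring $J_*$ of the ring $J$. The
difficulty of that proof lies in a quoted theorem:

(a) all structure constants of the affine Hecke algebra in its standard basis have
degree at most $L(M_0)$.

\noindent
In \cite{L85, \S7} and \cite{B97}, (a) is obtained by counting folds of galleries in
the periodic module of \cite{L80} and carrying the count back to the Hecke algebra by
positivity. In \cite{G08} it is obtained from a study of separating hyperplanes, with
an extra argument in type $C$.

\subhead 0.2\endsubhead
Here we prove Lusztig's theorem (see 1.6) without passing through 0.1(a). In the
module spanned by the dominant alcoves we define a lattice $\Lambda_a$ for each
$a\in W_0$. One application of the exchange condition shows that a generator $T_s$
carries $\Lambda_a$ into another such lattice, provided that a certain root is
negative (Lemma 1.4). The theorem follows from this in a few lines.

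Apart from textbook facts on reflection groups, the proof quotes only the two basic
properties 1.1(a),(b) of the Kazhdan--Lusztig basis. It needs no periodic module, no
expansion in galleries, no positivity, no cells and no Bernstein presentation, and it
is the same in all types.

\subhead 0.3\endsubhead
In type $\tilde C_n$ (including $\tilde C_1=\tilde A_1$) the two ends of the Coxeter
graph may have different weights. The end omitted from $W_0$ must then be the one of
smaller weight, as in \cite{K05} and \cite{G08, 2.2}. This convention is not written
in \cite{L20}, but it is implicit in the use of 0.1(a). In \S2 we show that the
theorem is false for the other choice. So 1.6 covers every case in which the
statement of \cite{L20, 1.5} is true. The proof of 1.6 does not depend on \S2.

\head Contents\endhead
1. Lattices in the spherical module and the ring $J_*$.

2. The choice of the special reflection.

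\head 1. Lattices in the spherical module and the ring $J_*$\endhead

\subhead 1.1\endsubhead
Fix an irreducible affine Weyl group $(W,S)$, with length function $|\ |$ and
translation subgroup $Q$, and a special reflection $s_0\in S$. Thus $W$ is the
semidirect product of $Q$ and the group $W_0$ generated by $S_0=S-\{s_0\}$. Denote by
$w\mapsto\dot w$ the homomorphism $W\to W_0$ which is trivial on $Q$ and is the
identity on $W_0$. We write $ws<w$ for $|ws|<|w|$, and so on.

Let $D$ be the set of $w\in W$ which are shortest in $W_0w$, and put $Q^+=Q\cap D$.
Each double coset of $W_0$ contains exactly one $x\in Q^+$. Its longest element $M_x$
is the only $w$ in it with $sw<w$ and $ws<w$ for all $s\in S_0$.

Fix $L:W\to\bold N$, positive on $S$ and additive along reduced expressions.
Conjugate simple reflections have the same weight, and $L(ww')\le L(w)+L(w')$ for all
$w,w'$. Put $v_s=v^{L(s)}$. The Hecke algebra $H$ over $\bold Q(v)$ has a basis
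$\{T_w;w\in W\}$ with
$$T_wT_s=T_{ws}\ \text{ if }ws>w,\qquad
T_wT_s=T_{ws}+(v_s-v_s^{-1})T_w\ \text{ if }ws<w,$$
and likewise for $T_sT_w$. The bar involution is the ring automorphism of $H$ with
$\bar v=v^{-1}$, $\bar T_s=T_s^{-1}$. We use the following properties of the
Kazhdan--Lusztig basis $\{c_w\}$; see \cite{L03, 5.2, 5.3, 6.6, 6.7}.

(a) $\bar c_w=c_w$ and $c_w\in T_w+\sum_{|y|<|w|}v^{-1}\ZZ[v^{-1}]T_y$.

(b) $T_sc_w=v_sc_w$ if $sw<w$, and $c_wT_s=v_sc_w$ if $ws<w$.

\noindent
Put
$$P=\sum_{e\in W_0}v^{2L(e)-L(M_0)},\qquad\boc_x=P^{-1}c_{M_x}\quad(x\in Q^+).$$
The leading term of $P$ is $v^{L(M_0)}$, and the substitution $e\mapsto M_0e$ gives
$\bar P=P$.

\subhead 1.2\endsubhead
Put $H_{\le0}=\sum_w\ZZ[v^{-1}]T_w$ and
$$K=\{h\in H_{\le0};\ T_sh=hT_s=v_sh\text{ for all }s\in S_0\}.$$
For $h=\sum_wh_wT_w$, the multiplication rule shows that

(a) $T_sh=v_sh$ if and only if $h_{sw}=v_sh_w$ whenever $sw>w$,

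\noindent
and likewise on the right. So the support of any $h\in K$ is a union of double cosets
of $W_0$, and a longest element of the support is some $M_z$. We have $c_{M_z}\in K$
by 1.1(a),(b). Subtracting $h_{M_z}c_{M_z}$ from $h$ and repeating, we find that

(b) $\{c_{M_z};z\in Q^+\}$ is a $\ZZ[v^{-1}]$-basis of $K$.

Put $m=\sum_{e\in W_0}v^{L(e)-L(M_0)}T_e\in K$, and $m_w=mT_w$ for $w\in D$. Then
$m_w$ lies in $H_{\le0}$ and has support $W_0w$. By (a), each $h\in K$ can be written
uniquely as
$$h=\sum_{w\in D}f_w(h)m_w,\qquad f_w(h)=h_{M_0w}\in\ZZ[v^{-1}].$$
Moreover $hT_e=v^{L(e)}h$ for $e\in W_0$, so that $hm=Ph$. Therefore
$$P^{-1}hh'=\sum_{u\in D}f_u(h')\,hT_u\qquad(h,h'\in K).\tag c$$

\subhead 1.3\endsubhead
We realize $W$ as in \cite{H90, Ch.4}. It is generated by the reflections in the
hyperplanes $\alpha=n$, where $n\in\ZZ$ and $\alpha$ runs over a root system with Weyl
group $W_0$, roots being viewed as linear forms. Let $C$ be the open dominant chamber
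and let $A$ be the alcove on which $0<\alpha<1$ for all positive roots $\alpha$. Then
$D=\{w;wA\subset C\}$. We have $ws<w$ exactly when the wall between $wA$ and $wsA$
separates $wA$ from $A$.

For $s\in S_0$ let $\alpha_s$ be the corresponding simple root, and let
$\alpha_{s_0}=-\theta$, where $\theta$ is the highest root. For each $s\in S$ the
element $\dot s$ is the reflection with root $\alpha_s$.

Let $w\in D$, $s\in S$. Exactly one of the following holds.

(a) $\dot w\alpha_s<0$, $ws\in D$, $ws>w$, and $m_wT_s=m_{ws}$.

(b) $\dot w\alpha_s>0$, $ws\in D$, $ws<w$, and $m_wT_s=m_{ws}+(v_s-v_s^{-1})m_w$.

(c) $\dot w\alpha_s>0$, $ws\notin D$, $ws>w$, and $m_wT_s=v_sm_w$.

\noindent
To see this, put $\gamma=\dot w\alpha_s$. The wall between $wA$ and $wsA$ is
$\gamma=n$, where $n<\gamma<n+1$ on $wA$. If $n\ne0$, then $wsA$ lies in the same
chamber as $wA$, so $ws\in D$. If $\gamma$ is a negative root, then $n\le-1$ and
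$\gamma>n$ on $A$, which gives (a). If $\gamma$ is positive, then $n\ge0$. For $n\ge1$
the wall separates $wA$ from $A$, which gives (b). For $n=0$ it is a wall of $C$, so
$ws=s'w$ with $s'\in S_0$. Then $m_wT_s=mT_{s'}T_w=v_sm_w$, which gives (c).

For the rest of \S1 we adopt the convention of 0.3, in the following form:

$(*)$ if $s\in S$, $t\in S_0$ and $\dot s$ is conjugate to $t$ in $W_0$, then
$L(s)\le L(t)$.

\noindent
This holds with equality whenever $s$ is conjugate in $W$ to an element of $S_0$. The
only remaining case is $s=s_0$ in type $\tilde C_n$. There $t$ is the other end of the
Coxeter graph, so $(*)$ is exactly the convention of 0.3.

\proclaim{Lemma 1.4} For $a\in W_0$ put
$$\Lambda_a=\sum_{w\in D}\ZZ[v^{-1}]\,v^{-L(\dot wa^{-1})}m_w\subset H_{\le0}.$$

(a) We have $K\subset\Lambda_1$.

(b) If $s\in S$ and $a\alpha_s<0$, then $\Lambda_aT_s\subset\Lambda_{a\dot s}$.
\endproclaim
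Let $h\in K$ and $w\in D$. If $\dot w\ne1$, choose $s\in S_0$ with
$\dot w\alpha_s<0$. Then $L(\dot ws)=L(\dot w)-L(s)$, and $ws\in D$ by 1.3(a).
Comparing the coefficients of $m_w$ in $hT_s=v_sh$ gives $f_{ws}(h)=v_sf_w(h)$. By
induction on $|\dot w|$ we get $w\dot w^{-1}\in Q^+$ and
$$f_w(h)=v^{-L(\dot w)}f_{w\dot w^{-1}}(h).\tag c$$
This implies (a). So far $(*)$ has not been used.

For (b), let $w\in D$, put $b=\dot wa^{-1}$, and expand $v^{-L(b)}m_wT_s$ by 1.3. The
term $v^{-L(b)}m_{ws}$, if present, lies in $\Lambda_{a\dot s}$, because
$(\dot w\dot s)(a\dot s)^{-1}=b$. A term in $m_w$ is present only if
$\dot w\alpha_s>0$, and its coefficient then has degree $L(s)-L(b)$. We have
$\dot w(a\dot s)^{-1}=br$ with $r=a\dot sa^{-1}$. So we must show that, when
$\dot w\alpha_s>0$,
$$L(br)\le L(b)-L(s).$$
Now $r$ is the reflection with positive root $\beta=-a\alpha_s$, and
$b\beta=-\dot w\alpha_s$ is negative. By the strong exchange condition
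\cite{H90, 5.7, 5.8}, a word for $br$ is obtained from a reduced word for $b$ by
deleting one letter $t\in S_0$. This letter is conjugate in $W_0$ to $r$, hence to
$\dot s$. Therefore $L(br)\le L(b)-L(t)\le L(b)-L(s)$ by $(*)$. \qed

\subhead 1.5\endsubhead
We recall the definitions of \cite{L20, 1.4}. Expand $c_wc_{w'}$ in the basis
$\{c_{w''}\}$, and let $N_{w,w',w'';L}\in\ZZ$ be the coefficient of $v^{L(M_0)}$ in
the Laurent polynomial which multiplies $c_{w''}$. On
$J=\bigoplus_{w\in W}\ZZ\tau_w$ consider the bilinear product
$\tau_w\tau_{w'}=\sum_{w''}N_{w,w',w'';L}\tau_{w''}$. Put
$$J_*=\bigoplus_{x\in Q^+}\ZZ\tau_{M_x}\subset J,\qquad
R=\bigoplus_{x\in Q^+}\ZZ\boc_x\subset H.$$
The following is \cite{L20, Theorem 1.5}.

\proclaim{Theorem 1.6} (a) $\boc_x\boc_y=\sum_{z\in Q^+}N_{M_x,M_y,M_z;L}\boc_z$ for
all $x,y\in Q^+$.

(b) $RR\subset R$ and $J_*J_*\subset J_*$.

(c) The additive bijection $R\to J_*$, $\boc_x\mapsto\tau_{M_x}$, preserves products.
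Hence $J_*$ is an associative ring.
\endproclaim
We claim that $KT_u\subset\Lambda_{\dot u}$ for all $u\in D$. For $u=1$ this is
1.4(a). Otherwise choose $s\in S$ with $u'=us<u$. The pair $(u,s)$ is in case 1.3(b),
so $u'\in D$ and $\dot u'\alpha_s=-\dot u\alpha_s<0$. By induction on $|u|$ and
1.4(b),
$$KT_u=KT_{u'}T_s\subset\Lambda_{\dot u'}T_s\subset\Lambda_{\dot u}.$$

In particular $KT_u\subset H_{\le0}$. By 1.2(c), $P^{-1}hh'\in H_{\le0}$ for all
$h,h'\in K$. This element inherits the left eigenvalue equations from $h$ and the
right ones from $h'$, so it lies in $K$. By 1.2(b) we can therefore write
$$P^{-1}c_{M_x}c_{M_y}=\sum_{z\in Q^+}r_zc_{M_z},\qquad r_z\in\ZZ[v^{-1}].\tag d$$
The left side and all $c_{M_z}$ are bar invariant. So $\bar r_z=r_z$, which forces
$r_z\in\ZZ$.

Multiply (d) by $P$, whose leading term is $v^{L(M_0)}$. We find that
$N_{M_x,M_y,w;L}$ equals $r_z$ if $w=M_z$, and equals $0$ if $w$ is not of this form.
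Dividing (d) by $P$ gives $\boc_x\boc_y=\sum_zr_z\boc_z$. Assertions (a), (b), (c)
follow. \qed

\subhead 1.7\endsubhead
The factorization behind 1.2(c), and the passage from 1.6(d) to the theorem by bar
invariance, are taken from \cite{L20}. A similar deduction from 0.1(a) occurs in
\cite{X14, \S4}. The span of the $m_w$ is Deodhar's parabolic module \cite{D87}, and
1.4(c) is a form of a familiar length formula; compare \cite{K05, \S5}.

Behind 1.4(b) is the known principle that a fold of a gallery moves its direction
monotonically in the Bruhat order of $W_0$. It underlies the fold estimates in
\cite{L80, \S4} and \cite{B97, \S4}; see also \cite{R06, Remark 4.4} and \cite{GP17}.
Galleries confined to the dominant chamber were used by Schwer \cite{S05} to compute
structure constants of the spherical Hecke algebra in its standard basis.

What is added here is the formulation of this principle as a one-step inclusion of
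lattices inside $H$ itself. This is possible because, on dominant alcoves, the sign of
the single root $\dot w\alpha_s$ decides whether $T_s$ can raise degrees.

The papers \cite{L83} and \cite{K05} also identify the $r_z$ with tensor product
multiplicities. That is not part of Theorem 1.6, and we do not reprove it.

\head 2. The choice of the special reflection\endhead

\subhead 2.1\endsubhead
We now drop the assumption $(*)$. The statements in 1.2, 1.3(a)--(c) and 1.4(a),(c)
remain valid. For $x\in Q^+$ put
$$d_x=\sum_{w\in W_0xW_0}v^{L(w)-L(M_x)}T_w.$$
By 1.2(a) we have $d_x\in K$. Moreover
$$d_x=\sum_{w\in D\cap xW_0}v^{-L(\dot w)}m_w.\tag a$$
Indeed, by 1.4(c) the two sides agree up to the factor $f_x(d_x)$, which is a power of
$v$, and the highest power of $v$ occurring on either side is $v^0$.

\proclaim{Proposition 2.2} If $RR\subset R$, then $(*)$ holds.
\endproclaim
Let $t\in S_0$ be conjugate to $\dot s_0$ in $W_0$. We must show that
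$L(s_0)\le L(t)$. Choose $a\in W_0$ with $a\alpha_{s_0}=\alpha_t$. Then
$a\dot s_0=ta$, and $L(ta)=L(a)-L(t)$ because $a^{-1}\alpha_t<0$.

Let $x\in Q^+$ be the translation by a vector in the open chamber $C$; then
$xW_0\subset D$. Let $y=s_0\dot s_0$. This is the translation by the coroot of
$\theta$, so $y\in Q^+-\{1\}$. Hence $s_0y<y$ and $T_y=T_{s_0}T_{\dot s_0}$.

Let $g$ be the coefficient of $m_{xta}$ in $P^{-1}d_xd_y$. The hypothesis and 1.2(b)
give $P^{-1}d_xd_y\in K$. By 1.4(a),
$$\deg g\le-L(ta)=L(t)-L(a).\tag a$$

On the other hand, we can compute $g$ from 1.2(c), 2.1(a) and 1.3(a)--(c). Every
coefficient that arises has a positive leading term, so leading terms cannot cancel.
One summand of $P^{-1}d_xd_y$ is $v^{-L(a)}m_{xa}T_{s_0}T_{\dot s_0}$. Since
$a\alpha_{s_0}>0$, the coefficient of $m_{xa}$ in $m_{xa}T_{s_0}$ has degree $L(s_0)$.
Since $xW_0\subset D$, expanding along a reduced word for $\dot s_0$ shows that the
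coefficient of $m_{xa\dot s_0}=m_{xta}$ in $m_{xa}T_{\dot s_0}$ has degree $\ge0$.
Thus $\deg g\ge L(s_0)-L(a)$, and (a) gives $L(s_0)\le L(t)$. \qed

\subhead 2.3\endsubhead
For example, take type $\tilde A_1$, with $S=\{s_0,t\}$ and $y=s_0t$. Then
$d_y=m_{s_0t}+v_t^{-1}m_{s_0}$, and 1.2(c), 1.3 give
$$P^{-1}d_yd_y=d_yT_{s_0}(T_t+v_t^{-1})
=d_{y^2}+v_t^{-1}(v_{s_0}-v_{s_0}^{-1})d_y+(1+v_t^{-2})m.$$
This lies in $K$ exactly when $L(s_0)\le L(t)$.

\widestnumber\key{GP17}
\Refs
\ref\key{B97}\by K.Bremke\paper On generalized cells in affine Weyl groups
\jour J. Algebra\vol191\yr1997\pages149-173\endref
\ref\key{D87}\by V.V.Deodhar\paper On some geometric aspects of Bruhat orderings II.
The parabolic analogue of Kazhdan-Lusztig polynomials\jour J. Algebra\vol111\yr1987
\pages483-506\endref
\ref\key{G08}\by J.Guilhot\paper On the lowest two-sided cell in affine Weyl groups
\jour Represent. Theory\vol12\yr2008\pages327-345\endref
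\ref\key{GP17}\by J.Guilhot and J.Parkinson\paper A proof of Lusztig's conjectures for
affine type $G_2$ with arbitrary parameters\jour arXiv:1711.06551\endref
\ref\key{H90}\by J.E.Humphreys\book Reflection groups and Coxeter groups
\publ Cambridge Univ. Press\yr1990\endref
\ref\key{K05}\by F.Knop\paper On the Kazhdan-Lusztig basis of a spherical Hecke algebra
\jour Represent. Theory\vol9\yr2005\pages417-425\endref
\ref\key{L80}\by G.Lusztig\paper Hecke algebras and Jantzen's generic decomposition
patterns\jour Adv. Math.\vol37\yr1980\pages121-164\endref
\ref\key{L83}\by G.Lusztig\paper Singularities, character formulas and a $q$-analog of
weight multiplicities\jour Ast\'erisque\vol101-102\yr1983\pages208-229\endref
\ref\key{L85}\by G.Lusztig\paper Cells in affine Weyl groups\inbook Algebraic groups and
related topics\bookinfo Adv. Stud. Pure Math. 6\yr1985\pages255-287\endref
\ref\key{L03}\by G.Lusztig\book Hecke algebras with unequal parameters
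\bookinfo CRM Monograph Ser. 18\publ Amer. Math. Soc.\yr2003\endref
\ref\key{L20}\by G.Lusztig\paper On the Satake isomorphism\jour arXiv:2012.00569\endref
\ref\key{R06}\by A.Ram\paper Alcove walks, Hecke algebras, spherical functions, crystals
and column strict tableaux\jour arXiv:math/0601343\endref
\ref\key{S05}\by C.Schwer\paper Galleries, Hall-Littlewood polynomials and structure
constants of the spherical Hecke algebra\jour arXiv:math/0506287\endref
\ref\key{X14}\by X.Xie\paper The based ring of the lowest generalized two-sided cell of
an extended affine Weyl group\jour arXiv:1403.3213\endref
\endRefs
\enddocument
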